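\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}

\begin{document}
\title{On mixed-state windows and the weak Flandrin conjecture in four-dimensional phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak Flandrin conjecture asserts that the integral of the Wigner distribution of a signal over a convex subset of $\R^{2d}$ is bounded by a constant times the energy of the signal, uniformly in the set. It was recently established for $d=1$. We prove it for $d=2$, with no assumption on the size, smoothness or curvature of the set. More generally, we bound the Weyl transform of every symbol that is smooth at the scale of the Macbeath regions of a convex domain in $\R^4$. The main tool is a resolution of the identity by Cohen's class distributions whose windows are mixed states, chosen successively according to the geometry of the domain.
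\end{abstract}
\maketitle

\section{Introduction}

Flandrin showed in \cite{Flandrin} that the Wigner distribution of a signal never assigns more than the total energy to a disc, and he conjectured the same for all convex domains. Lieb and Ostrover \cite{LO} confirmed this for balls in $\R^{2d}$, but it fails for the quarter plane and for large squares \cite{WB,DDL}. What remains is the \emph{weak Flandrin conjecture}, that
\begin{equation}\label{eq:flandrin}
\int_\Omega W(\psi,\psi)(z)\,dz\le C_d\|\psi\|_{L^2}^2\qquad\text{for all convex }\Omega\subset\R^{2d}.
\end{equation}
Lerner \cite{Lerner} posed this problem for $d=1$ and obtained a bound of order $\sqrt N$ for polygons with $N$ sides. Bennett, Guti\'errez, Nakamura and Oliveira \cite[Sec.~10]{BGNO} stated it for every $d$ and related it to weighted Fourier extension estimates. The case $d=1$ has now been settled in \cite{planar}. We are not aware of a uniform bound for any $d\ge2$, and the purpose of this paper is to prove one for $d=2$.

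To explain the approach we recall some notions from Werner's quantum harmonic analysis \cite{Werner}. With $\pi(x,\omega)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$, one sets
\[
\alpha_z(S)=\pi(z)S\pi(z)^*,\qquad f\star S=\int f(z)\alpha_z(S)\,dz,\qquad Q_S(\psi)(z)=\inner{\alpha_z(S)\psi}{\psi}.
\]
Luef and Skrettingland \cite{LS} developed the theory of localization operators and accumulated spectrograms with an arbitrary density operator $S$ in place of a rank-one window. They rely on two facts: the Cohen class distribution $Q_S(\psi)$ is positive and accounts for all the energy of $\psi$, and traces of powers of $\chi_\Omega\star S$ are multiple integrals over $\Omega$. The Wigner distribution corresponds to $S=2^dP$, where $P$ is the parity operator \cite{Grossmann}. This is not a density operator, and \cite{LS} lists it as a case outside the theory. We will nevertheless control $\chi_\Omega^w=2^d\chi_\Omega\star P$ by these two ideas, using many mixed-state windows in succession. Our main result is the following.

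\begin{restatable}[Uniform bound]{thm}{mainthm}\label{thm:main}
There is a constant $C$ such that for every convex set $\Omega\subset\R^4$ and all $\psi,\varphi\in\mathcal S(\R^2)$,
\[
\Big|\int_\Omega W(\psi,\varphi)(z)\,dz\Big|\le C\|\psi\|_{L^2}\|\varphi\|_{L^2}.
\]
\end{restatable}

It is a special case of a theorem of Calder\'on--Vaillancourt type. For a bounded open convex set $\Omega$ and $z\in\Omega$, the \emph{Macbeath region} \cite{Macbeath} is $M(z)=(\Omega-z)\cap(z-\Omega)$. Let $\Sigma(\Omega)$ consist of the functions $b$ that vanish outside $\Omega$, are smooth in $\Omega$, and satisfy
\[
|\partial_{h_1}\cdots\partial_{h_k}b(z)|\le C_k\qquad\text{for } k\ge0,\ z\in\Omega,\ h_1,\dots,h_k\in M(z).
\]

\begin{restatable}[Symbols adapted to a convex domain]{thm}{symbolthm}\label{thm:symbol}
If $\Omega\subset\R^4$ is bounded, open and convex and $b\in\Sigma(\Omega)$, then $\|b^w\|$ is bounded by a constant that depends only on the sequence $(C_k)$.
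\end{restatable}

The Weyl--H\"ormander calculus \cite{Hormander} does not give this, because Macbeath regions near $\partial\Omega$ violate the uncertainty principle by arbitrarily large factors. We show that the part of $b$ where this factor is $K$ contributes $O(K^{-\gamma})$ for some $\gamma>0$. Section \ref{sec:macbeath} contains the convex geometry and a trace estimate. In section \ref{sec:tree} we accumulate Cohen class distributions along a tree, in the spirit of the broad--narrow induction of Bourgain and Guth \cite{BG}. This gives bounds that lose a small power. Section \ref{sec:layer} turns the loss into a gain, and sections \ref{sec:far} and \ref{sec:proof} remove all dependence on the size and shape of $\Omega$. Some consequences are collected in the last section. We make no claim for $d\ge3$.

\section{Preliminaries}

From now on $d=2$. We write $z=(z',z'')$ with $z'=(x_1,\omega_1)$ and $z''=(x_2,\omega_2)$. The symplectic form is $\sigma$, the unit ball of $\R^4$ is $B$, and $\D(r)$ is the centered disc of radius $r$. Exponents denoted by $C$ are absolute. Implicit constants may depend on derivative bounds and on fixed exponents, but never on $\Omega$. For sets, $M\lesssim M'$ means that $M$ lies in a bounded multiple of $M'$. We do not distinguish a convex set from its closure where this is immaterial.

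\subsection{The Weyl transform}
The Wigner distribution is $W(\psi,\varphi)(x,\omega)=\int\psi(x+\frac t2)\overline{\varphi(x-\frac t2)}e^{-2\pi i\omega\cdot t}dt$, and $b^w$ is defined by $\inner{b^w\psi}{\varphi}=\int b\,W(\psi,\varphi)$. We use the following standard facts \cite{Folland,Grossmann}. Affine symplectic changes of variables are implemented by unitary operators. We have $b^w=4\,b\star P$, and $b^w$ is also the integral of $\pi(z)$ against the symplectic Fourier transform of $b$, up to a phase. In particular $\|b^w\|\lesssim\min\{\|b\|_{L^1},\|\hat b\|_{L^1}\}$, in any dimension. For $b,g\in L^2$ we have $\tr(b^wg^w)=\int bg$.

If $\ell=\sigma(v,\cdot)$ is a real linear form, then $\ell^w$ is self-adjoint, $\pi(z)^*\ell^w\pi(z)=\ell^w+\ell(z)$ and $P\ell^wP=-\ell^w$. Moreover $e^{2\pi it\ell^w}$ is a unimodular multiple of $\pi(\pm tv)$.

\subsection{Convex bodies in phase space}
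A \emph{body} is a bounded convex set $M=-M$ with nonempty interior. Its symplectic polar is
\[
M^\sigma=\{v:|\sigma(v,h)|\le1\text{ for all }h\in M\}.
\]
Polarity exchanges sums and intersections up to a factor $2$, and $|M||M^\sigma|\approx1$. We call $M$ \emph{admissible} if $M^\sigma\subset M$. This is a geometric form of the uncertainty principle, see \cite{deGosson}.

By Williamson's theorem, the John ellipsoid of $M$ is $\{|z'|^2/a_1+|z''|^2/a_2\le1\}$ in suitable symplectic coordinates, with $a_1\le a_2$. Then $M\approx\D(\sqrt{a_1})\times\D(\sqrt{a_2})$ and $a_1M^\sigma\lesssim M\lesssim a_2M^\sigma$. The numbers $a_k=a_k(M)$ are monotone in $M$ up to constants. We put
\[
w(M)=\min\{1,a_1\}\min\{1,a_2\}.
\]

\begin{lem}\label{lem:weight}
If $M$ is a body and $\Gamma$ is an admissible body, then $|M\cap(\Gamma+M^\sigma)|\gtrsim w(M)$.
\end{lem}
\begin{proof}
Let $F=M+M^\sigma$ and $H=F\cap(\Gamma+F^\sigma)$. Then $H^\sigma\subset F^\sigma+(\Gamma^\sigma\cap F)\subset2H$. In the coordinates above, let $p$ be the projection onto the sum of those coordinate planes for which $a_k>1$. The polar of $pH$ within the range of $p$ is contained in $pH^\sigma\subset2pH$, so $pH$ has volume $\gtrsim1$ in that range. Since $pF\lesssim M$ and $(I-p)F\lesssim M^\sigma$, we have $(I-p)M+pH\lesssim M\cap(\Gamma+M^\sigma)$. The left side has volume $\gtrsim w(M)$.
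\end{proof}

\subsection{Operators carried by convex sets}
A \emph{bump for $M$} is a smooth function supported in a translate of $M$ whose derivatives along vectors of $M$ are $O(1)$, to each order.

\begin{lem}\label{lem:bump}
Let $b$ be a bump for $M$, supported in a convex set $U$. Then $\|b^w\|\lesssim w(M)$, and for every linear form $\ell$, every $s\ge1$ and every $n$,
\[
\|\chi_{\R\setminus\ell(U+sM^\sigma)}(\ell^w)\,b^w\|\lesssim_n s^{-n}.
\]
\end{lem}
\begin{proof}
A planar bump for $\D(\sqrt a)$ has a Weyl transform of norm $\lesssim\min\{a,1\}$. A Fourier series expresses $b$ as a rapidly convergent sum of tensor products of such bumps, and the first bound follows.

For the second we may assume $\ell=x_1$. Put $r=\sup_{M^\sigma}|x_1|$, so that $M$ meets the $\omega_1$-axis in $[-1/r,1/r]$. In the first variable, $b^w$ has the operator-valued kernel
\[
k(x,y)=\int b\big(\tfrac{x+y}2,\omega_1,\cdot\big)^we^{2\pi i(x-y)\omega_1}\,d\omega_1 .
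\]
The slices of $r^{-m}\partial_{\omega_1}^mb$ are planar bumps, so integration by parts gives $\|k(x,y)\|\lesssim r^{-1}(1+|x-y|/r)^{-n-1}$. If $x\notin\ell(U+sM^\sigma)$ and $k(x,y)\ne0$, then $|x-y|\ge2sr$. Now apply Schur's test.
\end{proof}

Given a large parameter $R$, a quantity is \emph{negligible} if it is $O(R^{-n})$ for every $n$. An operator $Z$ of norm $R^{O(1)}$ is \emph{carried by} a bounded convex set $F$ if $\chi_{\R\setminus\ell(F)}(\ell^w)Z$ is negligible in norm, uniformly in $\ell$. An operator $\int\pi(z)\,d\mu(z)$ \emph{moves by at most} a body $H$ if $|\mu|$ has total mass $R^{O(1)}$ and negligible mass outside $H$. If $\lambda$ is a fixed positive power of $R$, the operator $b^w$ in lemma \ref{lem:bump} is carried by $U+\lambda M^\sigma$ and moves by at most $\lambda M^\sigma$.

If $Z$ is carried by $F$, we have the following rules.
\begin{enumerate}[(R1)]
\item If $Z'$ is carried by a convex set at positive distance from $F$, then $Z^*Z'$ is negligible.
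\item If $Z'$ moves by at most $H$, then $Z'Z$ is carried by $F+H$.
\item If $b$ is supported in a bounded convex set $U$ and $\|b\|_{L^1}\le R^{O(1)}$, then $b^wZ$ is carried by $2U-F$.
\item The operator $(ZZ^*)^{1/4}$ is carried by $F$.
\end{enumerate}
Here (R1) follows by separating the two sets with a linear form, and (R2), (R3) follow from the action of $\pi(z)$ and $\alpha_z(P)$ on $\ell^w$. For (R4), use $\|p(ZZ^*)^{1/4}\|^2\le\|pZ\|$ for orthogonal projections $p$.

\subsection{Mixed-state windows}

\begin{lem}\label{lem:window}
For every admissible body $\Gamma$ there are a lattice in $\R^4$ and contractions $D_X$, indexed by its points, with $\sum_XD_X^*D_X=I$. The lattice has a centered fundamental parallelepiped $\approx\Gamma$. If $\lambda$ is any fixed positive power of $R$, then $D_X$ and $D_X^*$ are carried by $X+\lambda\Gamma$ and move by at most $\lambda\Gamma^\sigma$.
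\end{lem}
\begin{proof}
Choose linear forms $\ell_k=\sigma(v_k,\cdot)$, $1\le k\le4$, with $\{\max_k|\ell_k|\le1\}\approx\Gamma$. Then $v_k$ lies in a bounded multiple of $\Gamma^\sigma$, so $|\sigma(v_k,v_l)|\lesssim1$. Take a real $\phi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\phi(t-n)^2=1$. For $X$ with all $\ell_k(X)\in\mathbb Z$, put
\[
D_X=\phi(\ell_4^w-\ell_4(X))\cdots\phi(\ell_1^w-\ell_1(X)).
\]
Summing over one index at a time gives $\sum D_X^*D_X=I$, and Fourier inversion of $\phi$ gives the claim on movement. If $|\ell|\le1$ on $\Gamma$, then $\ell$ is a combination of the $\ell_k$ with bounded coefficients. The commutator $[\ell_k^w,\phi(\ell_l^w)]$ is a bounded multiple of $\phi'(\ell_l^w)$. Commuting each linear factor to its own cut-off, we get $\|(\ell^w-\ell(X))^nD_X\|\lesssim_n1$, and the same for $D_X^*$.
\end{proof}

\begin{rem}
The operator $S=D_0^*D_0$ is a multiple of a density operator, and $\|D_X\psi\|^2=Q_S(\psi)(X)$. Thus $S$ generates a tight Gabor g-frame in the sense of \cite{gframes}. The advantage of a mixed state is that it locates $\psi$ within $\Gamma$ while displacing it only by $\Gamma^\sigma$. This displacement is invisible to every later window $\Gamma'\subset\Gamma$, whatever its shape, since $\Gamma^\sigma\subset\Gamma'^\sigma\subset\Gamma'$.
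\end{rem}

\section{Macbeath regions}\label{sec:macbeath}

\subsection{A partition of unity}\label{sec:cover}
Let $\Omega$ be bounded, open and convex, and let $|\cdot|_z$ be the norm with unit ball $M(z)$. For $y,z\in\Omega$,
\begin{equation}\label{eq:mac}
M(y)\subset(1+|y-z|_z)M(z),\qquad\text{and}\quad M(y)\supset(1-|y-z|_z)M(z)\ \text{ if }|y-z|_z<1.
\end{equation}
The second inclusion is immediate. For the first, write $z=\frac1{1+t}y+\frac t{1+t}\big(z-\frac{y-z}t\big)$ with $t>|y-z|_z$.

For points $z_j\in\Omega$ we put $M_j=M(z_j)$, $|\cdot|_j=|\cdot|_{z_j}$ and $U_j=z_j+\frac1{10}M_j$. We call the family \emph{sparse} if the sets $z_j+\frac34M_j$ have bounded overlap. By \eqref{eq:mac} and a comparison of volumes, it suffices that the sets $z_j+cM_j$ have bounded overlap for some fixed $c>0$.

As in \cite{ELR}, choose a maximal family for which the sets $z_j+\frac1{100}M_j$ are disjoint. We call it the \emph{standard family}. It is sparse, and the sets $z_j+\frac1{40}M_j$ cover $\Omega$ by \eqref{eq:mac}. Hence $\chi_\Omega=\sum_j\phi_j$, where $\phi_j\ge0$ is a bump for $M_j$ supported in $U_j$. For real $b\in\Sigma(\Omega)$ the functions $b\phi_j$ are also bumps for $M_j$, and we write
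\[
T_j=(b\phi_j)^w .
\]

\subsection{Regions that are thin in two directions}

\begin{lem}\label{lem:plane}
Let $\Omega_0\subset\R^2$ be bounded, open and convex, and let $H$ be a centered parallelogram. The points of $\Omega_0$ whose Macbeath region lies in $H$ form a set of area $\lesssim|H|$.
\end{lem}
\begin{proof}
We may assume $H=[-\frac12,\frac12]^2$. Let $\tau$ be the curvature measure of $\partial\Omega_0$, of total mass $2\pi$. Let $y$ be a point of our set, at distance $\delta\le1$ from the boundary. Choose Euclidean coordinates with a nearest boundary point at the origin and $y=(0,\delta)$. One of the points $y\pm(1,0)$ is outside $\Omega_0$, so we may assume $(t,\delta)\in\partial\Omega_0$ for some $0<t\le1$. Since $(0,2\delta)\in\overline{\Omega_0}$, the boundary arc from the origin to $(t,\delta)$ lies in $[0,2]\times[0,\delta]$. It starts with a horizontal supporting line and its chord has slope at least $\delta$. Hence $\delta\lesssim\tau(y+\D(3))$.

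In a unit square, the points within distance $\delta$ of a convex curve have area $\lesssim\delta$. Summing over a grid of unit squares gives total area $\lesssim\tau(\partial\Omega_0)$.
\end{proof}

The next lemma combines convexity with the antisymmetry of $\sigma$. In it, $E$ is an ellipsoid with $o+E\subset\overline\Omega$. We take $o$ as the origin, and measure vectors and linear forms in the Euclidean structure with unit ball $E$. The singular values of $\sigma$ are then $a_1(E)$ and $a_2(E)$. For a point $X\in\R^4$ we put
\begin{equation}\label{eq:zeta}
\zeta_y=\sigma(y-X,\cdot),\qquad N=|\zeta_0|+a_2(E).
\end{equation}

\begin{lem}\label{lem:slab}
Let $\theta>0$ be small, $0<\hbar\le\theta^8N$ and $L\ge1$. Let $v$ be a unit vector with $\pm Lv\in\overline\Omega$ and $\sup_{y\in E}|\zeta_y(v)|\ge\theta N$. Consider a sparse family and sets $Y_j\subset(z_j+\frac12M_j)\cap4E$. Assume that for each $y\in Y_j$ there is a linear form $\eta$ with $|\eta-\zeta_y|\le\theta^6N$ and $\sup_{M_j}|\eta|\le2\hbar$. Then the indices split into four classes. For each of the first three, $\bigcup Y_j$ lies in a slab of width $O(\theta)$. For the fourth,
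\[
\sum_j|M_j\cap E|\lesssim\theta^{-29}\,\frac{\hbar^2|E|}{LN^2}.
\]
\end{lem}
\begin{proof}
The first class consists of the $j$ with $|\zeta_y(v)|\le\theta^2N$ for all $y\in Y_j$. If the affine function $y\mapsto\zeta_y(v)$ is this small somewhere in $4E$, then its gradient is $\gtrsim\theta N$. This gives the first slab.

For every other $j$, choose $y_j\in Y_j$ with $|\zeta_{y_j}(v)|>\theta^2N$, and let $\eta_j$ be the corresponding form divided by $N$. With $\delta=3\hbar/N\le3\theta^8$ we have
\begin{equation}\label{eq:eta}
|\eta_j|\le5,\qquad|\eta_j(v)|\ge\theta^2/2,\qquad\sup_{M(y_j)}|\eta_j|\le\delta .
\end{equation}
The second class consists of the $j$ with $\eta_j(y-y_j)\le\theta^4$ for all $y\in\Omega\cap5E$. Let $j,k$ belong to it. Antisymmetry gives $\zeta_{y_j}(y_k-y_j)=\zeta_{y_k}(y_k-y_j)$, so
\[
\eta_j(y_k-y_j)\ge\eta_k(y_k-y_j)-16\theta^6\ge-2\theta^4 .
\]
For $y\in Y_k$, both $y$ and $y_k-\frac18(y-y_k)$ lie in $\Omega\cap5E$. It follows that $|\eta_j(y-y_j)|\lesssim\theta^4$. Fixing $j$ and varying $k$, we obtain a slab of width $O(\theta^2)$. The third class is defined in the same way with $-\eta_j$.

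Let $j$ be in the remaining class. The function $\eta_j(\cdot-y_j)$ takes values above $\theta^4$ and below $-\theta^4$ on $\Omega\cap5E$. It therefore vanishes at a point $q=(1-t)y$ with $y\in\Omega\cap5E$ and $1\ge t\ge r:=\theta^4/25$. Let $H$ be the convex hull of $E$ and $\pm Lv$. Then $q+rH\subset\overline\Omega$, and $q\ne y_j$ by \eqref{eq:eta}. Put $s=|q-y_j|\le9$. From a fixed $\theta^7$-net of the unit sphere, choose $e$ within $\theta^7$ of $(q-y_j)/s$. Then
\[
y_j+se+\tfrac r2H\subset\overline\Omega,\qquad|\eta_j(e)|\le5\theta^7,
\]
and in particular $e$ and $v$ are independent.

Let $h=h_1e+h_2v\in M(y_j)$ with $h_1>0$. By \eqref{eq:eta}, $|h_2|\lesssim\delta\theta^{-2}+\theta^5h_1$. Suppose that $|h_2|\le rLh_1/40$. Then $y_j+\frac s{h_1}h+\frac r4H\subset\overline\Omega$. Taking convex combinations with $y_j-h$ shows that $\frac{h_1}{h_1+s}\frac r4H\subset M(y_j)$. Since $Lv\in H$, \eqref{eq:eta} yields $h_1\lesssim\delta\theta^{-6}/L$. In the opposite case, $h_1\lesssim\theta^{-4}|h_2|/L$. In both cases we conclude that
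\[
|h_2|\lesssim\delta\theta^{-2},\qquad|h_1|\lesssim\delta\theta^{-6}/L .
\]
By \eqref{eq:mac}, the same bounds hold for the Macbeath region of every point of $y_j+\frac14(M_j\cap E)$. These sets lie in $5E$ and have bounded overlap. Apply lemma \ref{lem:plane} in each plane parallel to $e$ and $v$. The indices with a given $e$ then contribute $\lesssim\delta^2\theta^{-8}L^{-1}|E|$, and there are $O(\theta^{-21})$ choices of $e$.
\end{proof}

\subsection{A trace estimate}
In \cite{LS}, the trace of $(\chi_\Omega\star S)^2$ is written as a double integral over $\Omega$. For $S=P$, the traces of higher powers are controlled by the number of solutions of a linear equation. Near the boundary of a convex set such solutions are rare. We prove this by counting parallelepipeds, as is customary in additive combinatorics \cite{Gowers}.

\begin{lem}\label{lem:trace}
There is $\gamma_0>0$ with the following property. If $b$ is real, $|b|\le1$, and $b$ is supported in a measurable set $H\subset\{z\in\Omega:|M(z)|\le\delta\}$, then $\|b^w\|\lesssim(1+|H|)\delta^{\gamma_0}$.
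\end{lem}
\begin{proof}
The product $\alpha_{y_1}(P)\cdots\alpha_{y_{21}}(P)$ is a unimodular multiple of $\alpha_{y_1-y_2+\dots+y_{21}}(P)$. Hence
\[
\|b^w\|^{22}\le\tr\big(b^w(b^w)^{21}\big)\lesssim\int_{H^{21}}\chi_H(y_1-y_2+\dots+y_{21})\,dy=:|H|^{21}p .
\]
Let $y_i^0,y_i^1$, $1\le i\le21$, be independent and uniformly distributed in $H$. Apply the Cauchy--Schwarz inequality once in each variable. With probability at least $p^{2^{21}}$, all the alternating sums $y_1^{\epsilon_1}-y_2^{\epsilon_2}+\dots+y_{21}^{\epsilon_{21}}$ then lie in $H$. These sums are the vertices of a projected cube with edges $\pm h_i$, where $h_i=y_i^1-y_i^0$.

We claim that in this event some four of the $h_i$ have $|\det|\lesssim\delta$. We may assume that no such determinant vanishes. Four times in succession, remove a quadruple $I_l$ of maximal $|\det|$ from the list of edges. Let $g_1,\dots,g_4$ be four of the remaining vectors. By Cramer's rule, $g_l=\sum_{i\in I_l}t_ih_i$ with $|t_i|\le1$. There is a vertex $z$ whose outgoing edges include all the $g_l$ and all the $-\operatorname{sgn}(t_i)h_i$. Convexity gives $z\pm g_l/4\in\Omega$, so $|\det(g_1,\dots,g_4)|\lesssim|M(z)|\le\delta$.

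It remains to bound the probability that $|\det(h_1,\dots,h_4)|\lesssim\delta$. Conditionally on the $y_i^0$, the $h_i$ are independent and uniform on sets of measure $|H|$. By \cite{BLL}, the integral of a product of nonnegative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. Since the determinant is linear in each row, our probability does not decrease under simultaneous Steiner symmetrization of the four sets. It is thus largest for centered balls, where it is $O(\delta/|H|)$ by direct integration. Therefore $p^{2^{21}}\lesssim\delta/|H|$, and we may take $\gamma_0=2^{-21}/22$.
\end{proof}

\section{Accumulated Cohen class distributions adapted to a convex domain}\label{sec:tree}

In this section $R$ is large, $\Omega\subset RB$, and $(z_j)$ is a sparse family with $M_j\supset R^{-1}B$. It has $O(R^8)$ members. Given $1\le\hbar\le R$, we put
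\[
F_j=U_j+\hbar M_j^\sigma,\qquad m_j=\max\{w(M_j),\,|M_j\cap\hbar M_j^\sigma|\}.
\]
We fix $0<\kappa\le1$ and use the parameters
\[
\theta=R^{-\kappa},\qquad\vartheta=\theta^{30},\qquad s_0=\lceil10/\kappa\rceil,\qquad\lambda=\theta^{-1/(10s_0)}.
\]

\subsection{A tree of windows}
A \emph{node} $\nu$ of depth $s$ consists of a nonempty set of indices $J_\nu$, admissible bodies $\Gamma_1\supset\dots\supset\Gamma_s$ and points $X_1,\dots,X_s$, such that
\begin{equation}\label{eq:node}
X_s\in X_r+\lambda\Gamma_r\quad(r<s),\qquad F_j\cap(X_s+\lambda\Gamma_s)\ne\emptyset\quad(j\in J_\nu).
\end{equation}
The root has depth $0$ and contains all indices, and we set $\Gamma_0=\R^4$. For $j\in J_\nu$ let
\[
Y_j^\nu=\big(z_j+\tfrac12M_j\big)\cap\Big(2\hbar M_j^\sigma+\bigcap_{1\le r\le s}(X_r+3\lambda\Gamma_r)\Big).
\]
By \eqref{eq:node}, this set contains $y+\frac14M_j\cap(\Gamma_s+\hbar M_j^\sigma)$ for some $y\in U_j$. Lemma \ref{lem:weight} therefore gives $|Y_j^\nu|\gtrsim m_j\gtrsim R^{-4}$.

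Let $G_\nu$ be the convex hull of $\bigcup_{j\in J_\nu}Y_j^\nu$. By John's theorem there are a point $o$ and an ellipsoid $E$ with $o+E\subset G_\nu\subset o+4E$. Since $Y_j^\nu-Y_j^\nu\subset M_j\cap8E$, we have
\begin{equation}\label{eq:lower}
|M_j\cap E|\gtrsim m_j\qquad(j\in J_\nu).
\end{equation}
If $a_2(E)\le\vartheta^{-15}\hbar$, we stop and call $\nu$ a \emph{small leaf}. Otherwise we put
\[
\Gamma_{s+1}=\Gamma_s\cap\vartheta^7a_2(E)E^\sigma .
\]
This body is admissible. Indeed, let $E_0,\dots,E_s=E$ be the ellipsoids along the path from the root. Then $\Gamma_{s+1}^\sigma$ is the convex hull of the sets $\vartheta^{-7}E_r/a_2(E_r)$. The sets $G_\nu$ decrease along the path, so $E_{r'}\subset4E_r$ for $r\le r'$, and $|\sigma|\le4a_2(E_r)$ on $E_r\times E_{r'}$. Hence $|\sigma|\le4\vartheta\le1$ on $\Gamma_{s+1}^\sigma\times\Gamma_{s+1}^\sigma$. The same inclusions, together with $E_r\subset a_2(E_r)E_r^\sigma$, give
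\begin{equation}\label{eq:big}
\Gamma_{s+1}\supset\tfrac14\vartheta^7E .
\end{equation}

For each point $X=X_{s+1}$ of the lattice that lemma \ref{lem:window} attaches to $\Gamma_{s+1}$, we keep the $j\in J_\nu$ for which \eqref{eq:node} holds at depth $s+1$, and \emph{drop} the others. The new sets $Y_j$ are contained in the old ones. Each $y$ in a new set $Y_j$ satisfies $y-X'\in2\hbar M_j^\sigma$ for some $X'\in X+3\lambda\Gamma_{s+1}$. In the notation \eqref{eq:zeta}, the form $\eta=\sigma(y-X',\cdot)$ thus has $\sup_{M_j}|\eta|\le2\hbar$ and $|\eta-\zeta_y|\le\vartheta^6N$. We apply lemma \ref{lem:slab} in one of two ways.
\begin{enumerate}[(a)]
\item If $a_1(E)<\vartheta N$, we use the parameter $\theta$, $L=1$, and a unit vector $v$ with $\sup_{y\in E}|\zeta_y(v)|\ge N/2$.
\item If $a_1(E)\ge\vartheta N$, we use the parameter $\vartheta$. Every unit vector is then allowed, and we choose $Lv$ to be a longest vector of $M(o)$.
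\end{enumerate}
The nonempty classes among the four become children of $\nu$. The fourth class is called an \emph{exit leaf}, and it retains the $o$ and $E$ of its parent. We repeat the construction at the other three.

\begin{prop}\label{prop:tree}
The tree has depth at most $s_0$ and $R^{O(1)}$ nodes. Every leaf satisfies
\[
\sum_{j\in J_\nu}m_j\lesssim\sum_{j\in J_\nu}|M_j\cap E|\lesssim\theta^{-C}\hbar^2 .
\]
For an exit leaf of depth $s$ the right side may be replaced by $\theta\hbar^2$, unless
\begin{equation}\label{eq:round}
a_2(E)\le\theta^{-C}a_1(E),\qquad X_s\in o+\theta^{-C}E,\qquad M(o)\subset\theta^{-C}E .
\end{equation}
\end{prop}
\begin{proof}
We have $R^{-4}\lesssim|G_\nu|\lesssim R^4$, and this volume is multiplied by $O(\theta)$ on passing to one of the first three classes. This bounds the depth. All the bodies $E$ and $\Gamma_s$ lie between $R^{-O(1)}B$ and $R^{O(1)}B$, so each node has $R^{O(1)}$ children.

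The first inequality is \eqref{eq:lower}. For a small leaf, choose $y_j\in Y_j^\nu$. The sets $y_j+\frac14(M_j\cap E)$ have bounded overlap in $o+5E$, and $|E|\lesssim a_2(E)^2\le\vartheta^{-30}\hbar^2$.

For an exit leaf we use $|E|\approx a_1(E)a_2(E)$. In case (a), lemma \ref{lem:slab} gives the bound $\theta^{-29}\vartheta\hbar^2=\theta\hbar^2$. In case (b) it gives $\vartheta^{-29}\hbar^2/L$, which is at most $\theta\hbar^2$ unless $L\le\theta^{-871}$. The other two conditions in \eqref{eq:round} always hold in case (b), since $a_2(E)\le N$ and $a_1(E)|X_s-o|\le N$.
\end{proof}

An exit leaf satisfying \eqref{eq:round} will be called \emph{round}.

\subsection{The accumulated distributions}
To a node we attach the product $D_\nu=D_{X_s}\cdots D_{X_1}$ of the operators from lemma \ref{lem:window}, and the window $S_\nu=D_\nu^*D_\nu$. Let $\Pi_j$ be the sum of the $S_\nu$ over all leaves with $j\in J_\nu$. Thus $\inner{\Pi_j\psi}{\psi}$ accumulates the values $Q_{S_\nu}(\psi)(0)$ over these leaves.

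\begin{lem}\label{lem:povm}
We have $\sum_{\text{leaves}}S_\nu\le4^{s_0}I$ and $0\le\Pi_j\le I$. If $Z$ is carried by $F_j$, then $(I-\Pi_j)Z$ is negligible.
\end{lem}
\begin{proof}
At an interior node, $S_\nu=\sum_X(D_XD_\nu)^*D_XD_\nu$, and each $X$ produces at most four children. This proves the first claim. For each $X$, an index $j\in J_\nu$ is either dropped or passed to exactly one child. So $I-\Pi_j$ is the sum of $(D_XD_\nu)^*D_XD_\nu$ over the pairs $(\nu,X)$ at which $j$ is dropped. This proves the second claim, and it remains to bound $\sum\|D_XD_\nu Z\psi\|^2$ over these pairs.

Let $\nu$ have depth $s$. All the bodies $\Gamma_r^\sigma$ lie in $\Gamma_{s+1}$. By (R2) and lemma \ref{lem:window}, applied with $\lambda^{1/2}$, the operator $D_\nu Z$ is carried by $F_j+\frac\lambda3\Gamma_{s+1}$, and also by $X_r+\frac\lambda3\Gamma_r$ for each $r\le s$. Moreover $D_X^*$ is carried by $X+\frac\lambda3\Gamma_{s+1}$. If \eqref{eq:node} fails, then $D_XD_\nu Z$ is negligible by (R1).

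Only $R^{O(1)}$ terms have to be treated in this way. For the others, consider the first $k$ for which $|\ell_k(X)|$ exceeds a large power of $R$, and sum over that index and the later ones. The result is dominated by a spectral projection of $\ell_k^w$ far from $\ell_k(F_j)$, whose contribution is negligible by (R2).
\end{proof}

\begin{thm}\label{thm:overlap}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item For every $X\in\R^4$ we have $\sum_{j:X\in F_j}m_j\lesssim_\eps R^\eps\hbar^2$.
\item If the $Z_j$ are contractions carried by $F_j$, then $\|\sum_jm_jZ_jZ_j^*\|\lesssim_\eps R^\eps\hbar^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $\kappa$ so small that $\theta^{-C}\le R^\eps$. For (i), follow at each node the lattice point whose fundamental parallelepiped contains $X$. No index with $X\in F_j$ is dropped, and we reach at most $4^{s_0}$ leaves. Now apply proposition \ref{prop:tree}.

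For (ii), lemma \ref{lem:povm} gives $\|Z_j^*\psi\|^2\le2\inner{\Pi_j\psi}{\psi}$ for unit vectors $\psi$, up to a negligible error. Moreover
\[
\sum_jm_j\Pi_j=\sum_{\text{leaves}}\Big(\sum_{j\in J_\nu}m_j\Big)S_\nu\lesssim R^\eps\hbar^2I .\qedhere
\]
\end{proof}

\section{A power gain near the boundary}\label{sec:layer}

By proposition \ref{prop:tree}, the round leaves are the only exit leaves that can have large weight. For them we use the cancellation provided by lemma \ref{lem:trace}.

\begin{prop}\label{prop:local}
There is $\gamma>0$ with the following property. Let $C_0\ge1$, $K\ge2$, $R=K^{C_0}$ and $\Omega\subset RB$. Let $b\in\Sigma(\Omega)$ be real, and assume that $a_1(M(z))\lesssim1/K$ and $M(z)\supset2R^{-1}B$ on the support of $b$. Then $\|b^w\|\lesssim_{C_0}K^{-\gamma}$.
\end{prop}
\begin{proof}
We may assume that $K$ is large. Write $b^w=\sum T_j$ as in section \ref{sec:cover}, omitting the zero terms, and put $w_j=w(M_j)\lesssim1/K$. Build the tree for this family with $\hbar=\lambda$ and $\theta=K^{-\kappa_0}$, where $\kappa_0$ is a small absolute constant. Since $T_j$ is self-adjoint and carried by $F_j$, lemma \ref{lem:povm} gives
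\[
b^w=\sum_{\nu\text{ leaf}}\ \sum_{j\in J_\nu}T_jS_\nu+\text{negligible}.
\]
Call a pair $(\nu,j)$ in this sum \emph{heavy} if $\nu$ is round and $|M_j|\le K^{-1/2}$, and \emph{light} otherwise. For a round leaf, \eqref{eq:mac} gives $M_j\lesssim M(o)\subset\theta^{-C}E$, and hence
\begin{equation}\label{eq:roundvol}
\sum_{j\in J_\nu}|M_j|\lesssim\theta^{-C}.
\end{equation}

\emph{The light pairs.} We claim that in each leaf the light indices satisfy $\sum w_j\lesssim\theta\lambda^2$. For exit leaves that are not round, this is proposition \ref{prop:tree}. A round leaf has $O(\theta^{-C}K^{1/2})$ light indices by \eqref{eq:roundvol}, so their total weight is $O(\theta^{-C}K^{-1/2})$.

For a small leaf, note that $M(y)\supset\delta E$ implies $a_1(M(y))\gtrsim\delta^2a_1(E)$. The sets $y_j+\frac14(M_j\cap E)\subset o+5E$ therefore lie within distance $O((Ka_1(E))^{-1/2})$ of $\partial\Omega$, measured with unit ball $E$. Thus
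\[
\sum w_j\lesssim(Ka_1(E))^{-1/2}|E|\lesssim\theta^{-C}K^{-1/2}.
\]
The claim follows if $\kappa_0$ is small.

Let $\Pi_j'\le I$ be the sum of the $S_\nu$ with $(\nu,j)$ light. Apply theorem \ref{thm:overlap}(ii) to a fixed multiple of $T_j/w_j$, with $R^\eps=\theta^{-1/10}$. For unit vectors $\psi,\varphi$ we get
\[
\Big|\sum_j\inner{T_j\Pi_j'\psi}{\varphi}\Big|\le\Big(\sum_jw_j\inner{\Pi_j'\psi}{\psi}\Big)^{1/2}\Big(\sum_j\frac{\|T_j\varphi\|^2}{w_j}\Big)^{1/2}\lesssim(\theta\lambda^2)^{1/2}(\theta^{-1/10}\lambda^2)^{1/2}\le\theta^{1/4}.
\]

\emph{The heavy pairs.} For a round leaf $\nu$, let $T_\nu$ be the sum of the $T_j$ with $(\nu,j)$ heavy. By \eqref{eq:roundvol} and lemma \ref{lem:trace}, $\|T_\nu\|\le\beta:=\theta^{-C}K^{-\gamma_0/2}$. Hence $Z_\nu=\beta^{-1}T_\nu D_\nu^*$ is a contraction, and by lemma \ref{lem:povm}
\begin{equation}\label{eq:heavy}
\Big\|\sum_\nu T_\nu S_\nu\Big\|=\beta\Big\|\sum_\nu Z_\nu D_\nu\Big\|\lesssim\beta\Big\|\sum_\nu Z_\nu Z_\nu^*\Big\|^{1/2}.
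\end{equation}
The operator $D_\nu^*$ is carried by $X_s+\lambda\Gamma_s$, which lies in $o+\theta^{-C}E$ by \eqref{eq:round}. The symbol of $T_\nu$ is supported in a set of the same form. By (R3), $Z_\nu$ is carried by $o+\theta^{-C}E$.

Choose a member $z_k$, $k=k(\nu)$, of the full standard family of $\Omega$ with $o\in U_k$. Then $E\lesssim M_k\lesssim\theta^{-C}E$. Let $\hbar_k$ be a power of $2$ comparable to $\theta^{-C}a_2(M_k)$, with $C$ large enough. Then $Z_\nu$ is carried by $U_k+\hbar_kM_k^\sigma$, and the first condition in \eqref{eq:round} gives
\[
|M_k\cap\hbar_kM_k^\sigma|=|M_k|\gtrsim\theta^C\hbar_k^2 .
\]
Apply theorem \ref{thm:overlap}(ii), with a fixed power of $R$ in place of $R$, to each of the $O(\log R)$ values of $\hbar_k$. It shows that $\|\sum Z_\nu Z_\nu^*\|\lesssim\theta^{-C}$ for any collection of round leaves on which $k(\nu)$ is injective.

It remains to count the round leaves with a given $k$. Their last points $X_s$ lie in $z_k+\theta^{-C}M_k$. By \eqref{eq:big}, all their windows $\Gamma_r$ contain $\theta^CM_k$. Cover $z_k+\theta^{-C}M_k$ by $\theta^{-O(1)}$ sets $x+\theta^CM_k$. If $X_s$ lies in one of them, then $X_r\in x+2\lambda\Gamma_r$ for all $r$, by \eqref{eq:node}. This leaves $O(\lambda^4)$ choices at each step down from the root, and $\lambda^{4s_0}\le\theta^{-1}$. So each $k$ belongs to $O(\theta^{-C})$ leaves.

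Consequently \eqref{eq:heavy} is $O(\theta^{-C}K^{-\gamma_0/2})$. As $C$ is absolute, this is $O(\theta)$ for small $\kappa_0$. We may take $\gamma=\kappa_0/4$.
\end{proof}

\section{Almost orthogonality of distant regions}\label{sec:far}

We now allow $\Omega$ to be any bounded open convex set. Let $b\in\Sigma(\Omega)$ be real and consider a finite part of the standard family. Put
\[
A_j=|T_j|^{1/2},\qquad d(i,j)=1+|z_i-z_j|_i+|z_i-z_j|_j .
\]
By \eqref{eq:mac}, $M_j\subset d(i,j)M_i$. A comparison of volumes shows that for each $i$ there are $O(\rho^8)$ indices $j$ with $d(i,j)\le\rho$.

\begin{prop}\label{prop:far}
There is $\eps>0$ such that if $\rho\ge1$ and $a_1(M_j)\ge\rho^{-\eps}$ for all $j$, then the operator matrix with entries $A_iA_j$ for $\rho\le d(i,j)<2\rho$, and $0$ otherwise, has norm $\lesssim\rho^{-1/20}$.
\end{prop}

We may assume that $\rho$ is large. In this section negligibility refers to $R=\rho$, we put $\lambda=\rho^\eps$, and $\lap$ means $\lesssim$ up to a factor $\rho^{C\eps}$. We write $\simeq$ when both $\lap$ and $\gap$ hold. Thus $M_j^\sigma\lap M_j$ for all $j$. We begin with the geometric part of the proof.

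\begin{lem}\label{lem:count}
Fix $i$, and use symplectic coordinates in which $M_i$ is comparable to a product of discs. Let $\mathcal N$ be a set of indices $j$ with $d(i,j)<2\rho$. Assume that for each of them there are $y_j\in z_j+\frac14M_j$ and $X_j$ such that $u_j=y_j-X_j$ satisfies
\[
|X_j|\lap1,\qquad u_j\in\rho^{C\eps}M_j^\sigma,\qquad|u_j|_i\gap\rho .
\]
Then $q_j=|M_i^\sigma\cap M_j|/|M_i^\sigma|$ satisfies $\sum_{j\in\mathcal N}q_j^{1/2}\lap\rho^{-1/10}$.
\end{lem}
\begin{proof}
We have $M_j^\sigma\subset2\rho M_i^\sigma$. So some coordinate of $u_j$ is both $\gap\rho\sqrt{a_k}$ and $\lap\rho/\sqrt{a_k}$ in size, where $a_k=a_k(M_i)$ belongs to the plane of that coordinate. This forces $a_k\simeq1$. After splitting $\mathcal N$ into eight classes and relabelling the coordinates symplectically, we may assume
\[
x_1(u_j)\simeq\rho,\qquad M_i\simeq\D(1)\times\D(\sqrt a),\qquad a\gap1 .
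\]
Put $\Delta=\rho/\sqrt a$, and let $e$ be the unit vector along $\omega_1$. Since $|\sigma(u_j,e)|\simeq\rho$, we have $|e|_j\gap\rho$.

Let $M_j^0=M_j\cap\{x_1=0\}$, let $H_j$ be its projection to the $z''$-plane, and let $\mu_j$ be the inradius of $H_j$. From $M_i\subset2\rho M_j$ we get $\mu_j\gap1/\Delta$. The planar polar $H_j^\sigma$ is the projection of $M_j^\sigma\cap\{x_1=0\}$, so $H_j^\sigma\lap H_j$. Hence $|H_j|\gap1$ and $|H_j\cap\D(1)|\gap\min\{1,\mu_j\}$. Among the sections $\{x_1=t\}$ of $M_i^\sigma\cap M_j$ the central one is the largest, and therefore
\begin{equation}\label{eq:q}
q_j\lap\frac a\rho\,|H_j\cap\D(a^{-1/2})|\lap\min\Big\{\frac1\rho,\frac{\mu_j}\Delta\Big\}.
\end{equation}
We will show that
\begin{equation}\label{eq:counts}
\sum_j\min\{1,\mu_j\}\lap1,\qquad\#\{j:\mu_j\le\mu\}\lap(\Delta\mu)^2\quad\text{for }\mu\le1 .
\end{equation}
This suffices. The indices with $\mu_j\ge1$ contribute $\lap\rho^{-1/2}$. For each of the $O(\log\rho)$ relevant dyadic $\mu\le1$, those with $\mu_j\approx\mu$ contribute $\lap\min\{(\Delta\mu)^{-1/2},(\Delta\mu)^2\rho^{-1/2}\}\le\rho^{-1/10}$.

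\emph{The second bound in \eqref{eq:counts}.} Let $\mu_j\le\mu\le1$, so that $\Delta\mu\gap1$. For one of the two coordinate vectors $f$ of the $z''$-plane, $H_j\cap\R f$ has length $O(\mu)$. If $h_1e+h_2f\in M_j$, then $|h_2|\lesssim\mu$ and $|h_2f|_j\lap\Delta\mu$, whence $|h_1|\lap\Delta\mu/\rho$.

The sets $y_j+\frac14(M_j\cap(B+M_j^\sigma))$ have bounded overlap, and volume $\gap1$ by lemma \ref{lem:weight}. They lie in the region $|x_1|\lap\rho$, $|z''|\lap\Delta$. By \eqref{eq:mac} and lemma \ref{lem:plane}, applied in the planes parallel to $e$ and $f$, their total volume is $\lap\rho\Delta\cdot\mu^2\Delta/\rho=(\Delta\mu)^2$.

\emph{The first bound in \eqref{eq:counts}.} We apply theorem \ref{thm:overlap}(i) to a cone. Since $|u_j|_j\lap1$, we can split the indices into $\rho^{C\eps}$ classes with the following property: within a class, all the lines $X_j+\R u_j$ cross one hyperplane $\{x_1=m\}$, $m\simeq\rho$, at points $\tilde y_j\in z_j+\frac13M_j$. Let $\tilde X_j$ be the point where the line crosses $\{x_1=0\}$, and put $\tilde u_j=\tilde y_j-\tilde X_j$. Then $|\tilde X_j|\lap1$ and $\tilde u_j\in\rho^{C\eps}M_j^\sigma$. Since $|x_1|\lap\rho$ on $M_j$, we also have $M_j\simeq M_j^0+[-1,1]\tilde u_j$.

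Fix $X=(0,X'')$ and consider the $j$ with
\begin{equation}\label{eq:hit}
X''\in\tilde X_j''+\tfrac16(H_j\cap\D(1)).
\end{equation}
For these, $X=\tilde X_j+h_j+t_je$ with $h_j\in\frac16M_j^0$ and $|t_j|\lap\rho$. Put $y_j^*=\tilde y_j+h_j$. The map $\tau_j(z)=z-(t_j/m)x_1(z)e$ is symplectic and has norm $\lap1$. It fixes $M_j^0$ and sends $\tilde u_j$ to $y_j^*-X$. Define the convex set
\[
\Omega^*=\rho^2B\cap\{X+t(y-X):y\in\Omega,\ x_1(y)=m,\ 0<t<2\}.
\]
Its Macbeath region at $y_j^*$ satisfies
\[
M_j^*\approx\rho^2B\cap\big(M_j^0+[-1,1](y_j^*-X)\big)\simeq\rho^2B\cap\tau_jM_j .
\]
Since $\tau_jM_j^\sigma\lap\rho B\cap\tau_jM_j$ and $\rho^{-1}B\lap\tau_jM_j$, we get $(M_j^*)^\sigma\simeq\rho^{-2}B+\tau_jM_j^\sigma\lap M_j^*$. Thus $w(M_j^*)\gap1$ and $X\in y_j^*+\rho^{C\eps}(M_j^*)^\sigma$.

The points $y_j^*$ are sparse in $\Omega^*$. Indeed, for small $c$ the set $y_j^*+cM_j^*$ lies in the cone over $y_j^*+\frac18M_j^0\subset z_j+\frac34M_j$. Theorem \ref{thm:overlap}(i), with $R=\rho^2$ and $\hbar=\rho^{C\eps}$, now shows that $\lap1$ indices satisfy \eqref{eq:hit}. Integrating over $|X''|\lap1$ finishes the proof.
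\end{proof}

\begin{proof}[Proof of proposition \ref{prop:far}]
Negligible entries may be ignored, since each row and column has $O(\rho^8)$ entries. Let $N_j=M_j+\lambda M_j^\sigma$. Let $p_j$ be a real bump for $N_j$, equal to $1$ on $z_j+\frac1{10}N_j$ and supported in $z_j+\frac15N_j$. Then $p_j^w$ moves by at most $\lambda M_j^\sigma$ and is carried by
\[
F_j'=z_j+\tfrac15M_j+2\lambda M_j^\sigma .
\]
The symplectic Fourier transform of $p_j$ decays rapidly at the scale $N_j^\sigma\subset\lambda^{-1}M_j$. Expand $b\phi_j$ by Taylor's formula in the Weyl product of $b\phi_j$ and $p_j$. The leading term is $b\phi_j$, the other terms vanish, and the remainder of order $n$ has operator norm $O(\lambda^{-n})$. So $T_j(I-p_j^w)$ is negligible, and hence so is $A_j(I-p_j^w)$.

We may therefore replace $A_iA_j$ by $A_iG_{ij}A_j$, where $G_{ij}=p_i^wp_j^w$, and it suffices to bound the matrix $(G_{ij})$. By (R1) we keep only the pairs for which $F_i'$ meets $F_j'$. The polar decomposition and the Cauchy--Schwarz inequality bound the norm of this self-adjoint matrix by
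\begin{equation}\label{eq:schur}
\sup_i\Big\|\sum_j(G_{ij}G_{ij}^*)^{1/2}\Big\|.
\end{equation}

Fix $i$, and use the coordinates and the numbers $q_j$ of lemma \ref{lem:count}. We first estimate a single entry. The operator $(p_i^w)^2$ is an integral of $\pi(z)$ against a density that is $\lap|M_i^\sigma|^{-1}$ and has negligible mass outside $2\lambda M_i^\sigma$. By (R1), $p_j^w\pi(z)p_j^w$ is negligible unless $|z|_j\lap1$. Hence
\[
\|G_{ij}\|^2=\|p_j^w(p_i^w)^2p_j^w\|\lap q_j .
\]

Next we check that $\rho_1=1+|z_j-z_i|_i$ satisfies $\rho_1\gap\rho$. By \eqref{eq:mac}, $M_i^\sigma\subset\rho_1M_j^\sigma\lap\rho_1M_j$. Since $F_i'$ meets $F_j'$, some $y\in z_i+\frac15M_i$ has $|y-z_j|_j\lap\rho_1$. Then $M_i\lesssim M(y)\lap\rho_1M_j$, and so $d(i,j)\lap\rho_1$. Another use of \eqref{eq:mac} gives
\begin{equation}\label{eq:long}
|y_j-z_i|_i\gap\rho\qquad\text{for every }y_j\in z_j+\tfrac14M_j .
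\end{equation}

By (R2) and (R4), the operator $Z_j=(G_{ij}G_{ij}^*)^{1/4}$ is carried by $F_i'$ and by $F_j'+\lambda M_i^\sigma$. Let $V$ be the short-time Fourier transform with the normalized standard Gaussian window, an isometry into $L^2(\R^4)$. The marginal of $|V\psi|^2$ along a linear form $\ell$ is the spectral distribution of $\ell^w$ in the state $\psi$, convolved with a Gaussian of width $\approx|\ell|$. Every body $H$ lies in a polytope inside $\frac54H$ with boundedly many facets. It follows that, up to an operator of negligible norm, $VZ_j$ takes values in the functions supported in
\[
O_j=(z_i+\rho^{C\eps}M_i)\cap\big(z_j+\tfrac14M_j+\rho^{C\eps}(M_j^\sigma+B)\big).
\]
Apply the Cauchy--Schwarz inequality pointwise to $\sum_jVZ_j\psi_j$. Up to a negligible error, it gives
\[
\Big\|\sum_jZ_j^2\Big\|\lesssim\sup_X\sum_{j:X\in O_j}\|Z_j\|^2\lap\sup_X\sum_{j:X\in O_j}q_j^{1/2}.
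\]
Translate $X$ to the origin. By \eqref{eq:long} and $B\lap M_i$, the indices with $X\in O_j$ satisfy the assumptions of lemma \ref{lem:count}. So \eqref{eq:schur} is $O(\rho^{-1/10+C\eps})$, and we choose $\eps$ small.
\end{proof}

\section{The uniform bound}\label{sec:proof}

To combine propositions \ref{prop:local} and \ref{prop:far}, we sort Macbeath regions by shape. Define the distance between centered ellipsoids $E,E'$ as the least $t\ge0$ with $e^{-t}E\subset E'\subset e^tE$. This metric space is bi-Lipschitz equivalent to the homogeneous Hadamard manifold $GL(4,\R)/O(4)$. By a theorem of Lang and Schlichenmaier \cite{Nagata}, it has finite Nagata dimension. This means that there is a constant $C$ such that for each $t>0$ the space can be partitioned into sets of diameter at most $Ct$, coloured with at most $C$ colours, so that different sets of the same colour are more than $t$ apart.

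\symbolthm*
\begin{proof}
We may assume that $b$ is real. Since $\sum b\phi_j$ converges to $b$ in $L^2$, it suffices to bound finite sums of the $T_j$. Let $J(1)$ consist of the indices with $a_1(M_j)\ge1$. For $K=2,4,8,\dots$, let $J(K)$ consist of those with $1/K\le a_1(M_j)<2/K$. We show that $\|\sum_{j\in J(K)}T_j\|\lesssim K^{-\gamma}$, which is summable in $K$.

Let $\mathcal A\psi=(A_j\psi)_{j\in J(K)}$, and let $\mathcal G=\mathcal A\mathcal A^*$ be the matrix $(A_iA_j)$. Use the count $O(\rho^8)$ for dyadic $\rho<K^{1/\eps}$ and proposition \ref{prop:far} for larger $\rho$. This gives $\|\mathcal G\|\lesssim K^C$. With $\mathcal U=\operatorname{diag}(\operatorname{sgn}T_j)$ we have
\begin{equation}\label{eq:gram}
\Big\|\sum_jT_j\Big\|=\|\mathcal A^*\mathcal U\mathcal A\|=\|\mathcal G^{1/2}\mathcal U\mathcal G^{1/2}\|,
\end{equation}
which settles the case $K=1$.

Let $K\ge2$. Choose a dyadic $r=K^{O(1)}$ so large that the part $\mathcal G_r$ of $\mathcal G$ with $d(i,j)\ge r$ satisfies $\|\mathcal G\|\|\mathcal G_r\|\lesssim K^{-2}$. Apply the colouring above, with $t=\log(4r)$, to the John ellipsoids of the $M_j$. It suffices to treat one colour, and we restrict all matrices to it. Its indices split into classes $\mathcal C$. Indices in different classes have $d(i,j)\ge r$, and within a class the $M_j$ agree up to factors $K^{O(1)}$.

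Let $\mathcal G_0$ be the block diagonal part of $\mathcal G$ with respect to these classes. Then $\mathcal G-\mathcal G_0$ is the off-diagonal part of $\mathcal G_r$, so
\[
\|\mathcal G^{1/2}-\mathcal G_0^{1/2}\|\le\|\mathcal G-\mathcal G_0\|^{1/2}\le(2\|\mathcal G_r\|)^{1/2}.
\]
Applying \eqref{eq:gram} to the colour and to each class, we obtain
\[
\Big\|\sum_jT_j\Big\|\le\sup_{\mathcal C}\|b_{\mathcal C}^w\|+O(K^{-1}),\qquad b_{\mathcal C}=\sum_{j\in\mathcal C}b\phi_j\in\Sigma(\Omega).
\]

Fix a class. In suitable symplectic coordinates, $M(z)\supset R_0^{-1}B$ on the support of $b_{\mathcal C}$, where $R_0\ge K$ is a fixed power of $K$. Take a smooth partition of unity $g_n(z)=g(z/R_0^2-n)$, $n\in\mathbb Z^4$, with $g$ supported in $2B$. Put $\Omega_n=\Omega\cap R_0^2(n+4B)$. Then $g_nb_{\mathcal C}\in\Sigma(\Omega_n)$ with uniform bounds. On the support of this symbol, the Macbeath regions of $\Omega_n$ contain $R_0^{-1}B$ and have $a_1\lesssim1/K$. After a translation, proposition \ref{prop:local} gives $\|(g_nb_{\mathcal C})^w\|\lesssim K^{-\gamma}$.

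Finally, $g_nb_{\mathcal C}$ is a sum of $K^{O(1)}$ bumps supported in $\Omega_n$, for bodies $M$ with $M^\sigma\lesssim R_0B$. By lemma \ref{lem:bump},
\[
\|(g_nb_{\mathcal C})^w(g_{n'}b_{\mathcal C})^w\|\lesssim(K|n-n'|)^{-10}\qquad\text{for }|n-n'|\ge20 .
\]
The Cotlar--Stein lemma \cite[Sec.~18.6]{Hormander} gives $\|b_{\mathcal C}^w\|\lesssim K^{-\gamma}$.
\end{proof}

\mainthm*
\begin{proof}
The boundary of a convex set has measure zero, so we may assume that $\Omega$ is open. If $\Omega$ is bounded, apply theorem \ref{thm:symbol} to $\chi_\Omega\in\Sigma(\Omega)$. In general, intersect $\Omega$ with large open balls and use dominated convergence, since $W(\psi,\varphi)\in\mathcal S(\R^4)$.
\end{proof}

\section{Consequences and other perspectives}

\subsection{Mixed states and quasi-concave symbols}
Since theorem \ref{thm:main} is uniform in the domain, it may be averaged over domains.

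\begin{cor}
Let $C$ be the constant of theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item If $f\ge0$ is a bounded function on $\R^4$ with convex superlevel sets, for instance a bounded log-concave function, then $\|f^w\|\le C\|f\|_{L^\infty}$.
\item If $S$ is a trace class operator on $L^2(\R^2)$ with Weyl symbol $b_S$, and $\mu$ is a finite complex measure, then $|\int_\Omega\mu*b_S|\le C\|\mu\|\,\tr|S|$ for all bounded convex $\Omega\subset\R^4$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), write $f=\int_0^{\|f\|_{L^\infty}}\chi_{\{f>t\}}\,dt$. For (ii), use $\int_\Omega\mu*b_S=\int\tr(\chi_{\Omega-z}^wS)\,d\mu(z)$.
\end{proof}

For rank-one $S$, part (ii) extends \eqref{eq:flandrin} with $d=2$ to every distribution in Cohen's class whose kernel is a finite measure.

\subsection{Other dimensions}
Applied to $\Omega\times\R^2$, theorem \ref{thm:main} recovers the planar theorem of \cite{planar}. The same products show, by \cite{DDL}, that the best constant in theorem \ref{thm:main} is larger than $1$. Our proof gives no useful numerical value for it.

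The restriction on the dimension is already visible in proposition \ref{prop:tree}. Convexity supplies the factor $N^{-2}$ in lemma \ref{lem:slab}, whereas in $\R^{2d}$ the volume $|E|$ can be as large as $N^d$. These balance exactly when $d=2$, so the method does not decide \eqref{eq:flandrin} for $d\ge3$.

\end{document}
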